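\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Half}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sq}{\mathcal S}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Loop-Erased Random Walk in the Natural Parametrization:\\
A Power-Law Rate in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

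\begin{document}
\maketitle

\begin{abstract}
Lawler and Viklund proved that planar loop-erased random walk (LERW), run at
constant speed, converges to SLE$_2$ parametrized by Minkowski content. Their
theorem concerns analytic domains and gives the rate $(\log N)^{-1/60}$ at mesh
$N^{-1}$. We prove a power-law rate and remove all assumptions on the domain.
In every simply connected lattice domain, the expected length of LERW is
comparable to the integral of $r^{1/4}$ along the hyperbolic geodesic joining
its endpoints, where $r$ is the conformal radius. The walk can be coupled with
SLE$_2$ with an error controlled by the same integral with a smaller exponent.
We deduce a necessary and sufficient condition for convergence in the natural
parametrization.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction}

The scaling limit of planar loop-erased random walk (LERW) is the
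Schramm--Loewner evolution SLE$_2$. This was predicted by Schramm \cite{Sch}
and proved by Lawler, Schramm and Werner \cite{LSW}; see \cite{Zh} for the
chordal case. In these results the walk is timed by its conformal capacity. For
that clock power-law rates are known: see \cite{BJK} for the driving function,
\cite{JV,LVb} for curves in smooth domains, and \cite{BR} for a general
framework. Curves modulo parametrization near a rough boundary are studied in
\cite{KS,Kar}.

Capacity does not record how many steps the walk takes. The continuum
counterpart of the number of steps is the \emph{natural parametrization} of
SLE$_2$, which is its $5/4$-dimensional Minkowski content \cite{LSh,LR}. To
compare curves together with their clocks one uses the metric
\[
\rho(\gamma^1,\gamma^2)=\inf_\psi\Big[\sup_t|\psi(t)-t|
+\sup_t|\gamma^2(\psi(t))-\gamma^1(t)|\Big],
\]
where $\psi$ runs over the increasing homeomorphisms between the two time
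intervals. Lawler and Viklund \cite{LV} proved that chordal LERW on
$N^{-1}\Z^2$, with each edge taking time $c_*^{-1}N^{-5/4}$, converges in this
metric to SLE$_2$ in the natural parametrization. They work in an analytic
domain and obtain the rate $(\log N)^{-1/60}$. Convergence in the natural
parametrization has since been proved for radial LERW \cite{LVc},
three-dimensional LERW \cite{LiS}, the percolation interface \cite{HLS} and the
random walk frontier \cite{GL}. We are not aware of a power-law rate in the
natural parametrization for any of these curves.

This paper improves the theorem of \cite{LV} in both the rate and the class of
domains. It is remarked in \cite{LV} that, for convergence alone, analyticity is
needed only near the endpoints. Some condition there is unavoidable, because a
long winding corridor can hold an infinite amount of natural time. The relevant
quantity turns out to be the following. If $D$ is a simply connected domain with
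prime ends $a\ne b$, let $\Gamma$ be the hyperbolic geodesic from $a$ to $b$,
let $r_D$ be the conformal radius, and put
\[
L_p=L_p(D,a,b)=\int_\Gamma r_D(z)^{p-1}\,|dz| .
\]

\begin{thm}\label{thm:rough}
There are universal constants $\alpha\in(0,1/4]$ and $C<\infty$ with the
following property. Let $\check D$ be any bounded simply connected union of
squares of side $N^{-1}$ centered on $N^{-1}\Z^2$, with any two distinct
boundary edges $a,b$. Let $\check\eta$ be LERW in $\check D$ from $a$ to $b$,
each edge taking time $c_*^{-1}N^{-5/4}$. Let $\check\gamma$ be SLE$_2$ in
$\check D$ from $a$ to $b$ in the natural parametrization. Both curves have
expected duration comparable to $L_{5/4}(\check D,a,b)$, and they can be coupled
so that
\[
\E[\rho(\check\eta,\check\gamma)]\le C(\ee+\ee^{4/5}),\qquad
\ee=N^{-\alpha}L_{5/4-\alpha}(\check D,a,b).
\]
In particular, if $a$ and $b$ can be joined in $\check D$ by a curve of length
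at most $M$, then $\E[\rho(\check\eta,\check\gamma)]\le C_M N^{-4\alpha/5}$,
where $C_M$ depends only on $M$.
\end{thm}

The complete statement is Theorem~\ref{thm:main}. It has two consequences for
approximations of a fixed domain $D$. First, LERW converges to SLE$_2$ in the
natural parametrization \emph{if and only if} the geodesics converge uniformly
and $L_{5/4}$ converges to its finite value in $D$
(Theorem~\ref{thm:criterion}). Second, the convergence takes place at a
power-law rate in analytic domains, in H\"older domains, and, for almost every
pair of endpoints, in every bounded simply connected domain
(Theorem~\ref{thm:fixed}).

We do not find the best exponent. It is at most $1$, and our $\alpha$ depends on
the unspecified exponent in the one-point estimate of Bene\v s, Lawler and
Viklund \cite{BLV}. We treat only chordal LERW on $\Z^2$, which is the setting
of that estimate.

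\subsection{Overview of the proof of Theorem~\ref{thm:rough}}

\begin{itemize}
\item We cut the geodesic into pieces of equal hyperbolic length, indexed by
$k\in\Z$. Let $\ell_k$ be the width of the domain at the $k$th piece, in lattice
units. Then $L_p\asymp\sum_k\ell_k^p$. We show that the $k$th piece contributes
$O(\ell_k^{5/4-\alpha})$ to the difference of the two clocks.

\item In Section~\ref{sec:coupling} we build one Markovian coupling that is
accurate at all scales. The method for the driving functions is that of
\cite{LSW}, with the Green's function as observable as in \cite{LVb}. The
passage from driving functions to curves follows the idea of \cite{JV}.

\item In Section~\ref{sec:core} we compare the clocks by comparing the expected
remaining times. This Doob--Meyer idea is from \cite{LV}. The difficulty is that
the Loewner flow gives no information about points which it has moved very near
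the real line. In \cite{LV} a point is discarded once its angle is less than a
negative power of $\log N$, which limits the rate. We instead use that the
curves are already known to be close. A point hidden at time $t$ can then be
visited only very soon after $t$, and a maximal estimate bounds the number of
such visits.

\item Section~\ref{sec:lerw} shows that LERW spends little time far from the
geodesic, whatever the boundary looks like. At dyadic depth $n$ the Whitney
boxes can have total weight at most $2^{23n/8}$ relative to $\ell_k^{5/4}$,
while SLE$_2$ reaches each of them with probability $O(2^{-3n})$. We recover the
exponent $3$, up to a small loss, for LERW wherever the domain is wide. Where it
has lattice width we use random walk estimates instead.
\end{itemize}

\section{Preliminaries}

The letters $c,C$ denote positive universal constants which may change from line
to line. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if also
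$y\lesssim x$. The open disk of radius $s$ about $z$ is $B(z,s)$.

\subsection{Discrete set-up and loop-erased random walk}

We mostly use the notation of \cite{LV}.
\begin{itemize}
\item $\mathcal A$ is the set of triples $(A,a,b)$ where $A\subset\Z^2$ is
finite, $A$ and $\Z^2\setminus A$ are connected, and $a\neq b$ are edges with
exactly one endpoint in $A$. These endpoints are $a_+,b_+$. The edges $a,b$ are
identified with their midpoints. A \emph{vertex} is a point of $A$.

\item $\Sq_z$ is the closed unit square centered at $z$, and $D=D_A$ is the
interior of $\bigcup_{z\in A}\Sq_z$. It is a Jordan domain. We put
$d(z)=\dist(z,\partial D)$ and $r(z)=r_D(z)$.

\item We fix a conformal map $f:\Half\to D$ with $f(0)=a$, $f(\infty)=b$, and
write $F=f^{-1}$ and $S(z)=\sin\arg F(z)$.

\item $G_A$ is the Green's function of simple random walk killed outside $A$.
The \emph{excursion} $\omega$ is a walk in $A$ from $a_+$ to $b_+$, chosen with
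probability $4^{-|\omega|}/G_A(a_+,b_+)$. Its chronological loop-erasure
$[\eta_1,\dots,\eta_T]$ is LERW.

\item Adding the \emph{half-edges} $[a,a_+]$ and $[b_+,b]$ gives a unit speed
curve $\eta:[0,T]\to\overline D$ with $\eta(j-\frac12)=\eta_j$. Let $j<T$ be an
integer and let $A_j$ be the component of $A\setminus\{\eta_1,\dots,\eta_j\}$
containing $b_+$. Given $\eta[0,j]$, the rest of the curve is LERW in
$(A_j,\eta(j),b)\in\mathcal A$.

\item For $t\geq0$, $T_t$ is the time at which $F\circ\eta$ has half-plane
capacity $t$. We put $\bar\eta(t)=F(\eta(T_t))$ and let $\F_t$ be generated by
$\eta[0,\lceil T_t\rceil]$.
\end{itemize}

We use three known estimates for LERW. The first is the main theorem of
\cite{BLV}, in the form of \cite[Theorem~6.1]{LV}. The other two are
\cite[Corollaries~6.3 and~6.5]{LV}.

\begin{lemma}\label{lem:inputs}
There are $\hat c>0$ and $u\in(0,1/4]$ such that for all
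$(A,a,b)\in\mathcal A$ and $z,z'\in A$,
\begin{align}
\Prob\{z\in\eta\}&=\hat c\,r(z)^{-3/4}\big[S(z)^3+O(r(z)^{-u})\big],
\label{eq:one}\\
\Prob\{\eta\text{ has a vertex in }B(z,s)\}&\lesssim s^{3/4}\,\Prob\{z\in\eta\},
&&1\le s\le d(z)/2,\label{eq:ball}\\
\Prob\{z,z'\in\eta\}&\lesssim|z-z'|^{-3/4}\,\Prob\{z\in\eta\},
&&0<|z-z'|\le d(z)/4.\label{eq:two}
\end{align}
\end{lemma}

\subsection{SLE and Minkowski content}

For a continuous real function $U$, let $g_t=g_t^U$ solve
$\partial_tg_t=1/(g_t-U_t)$ with $g_0(w)=w$. Put $Z_t=Z^U_t=g_t-U_t$ and
$f^U_t=Z_t^{-1}$. From now on $U$ is the driving function of $\bar\eta$, and $W$
is a standard Brownian motion. The curve $\bar\gamma$ driven by $W$ is SLE$_2$
in $\Half$, and $\gamma=f\circ\bar\gamma$ is SLE$_2$ in $f(\Half)$.

The curve $\bar\gamma$ carries a $5/4$-dimensional Minkowski content measure
$\bar\Theta$ \cite{LR}. The content measure $\Theta$ of $\gamma$ is the image
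under $f$ of $|f'|^{5/4}\bar\Theta$. When finite, $\Theta_t=\Theta(\gamma(0,t])$
is continuous and strictly increasing, and using it as time gives the natural
parametrization. Let $r^W_t(z)$ and $S^W_t(z)$ be the conformal radius and the
sine of the angle in the domain slit by $\gamma[0,t]$. Define $r^U_t,S^U_t$ in
the same way from $\eta[0,T_t]$. By \cite{LR,LR2}, there is $\tilde c>0$ such
that
\begin{align}
\E\big[\Theta(V\cap\gamma[t,\infty))\mid\gamma[0,t]\big]
&=\tilde c\int_V r^W_t(z)^{-3/4}S^W_t(z)^3\,dA(z),\label{eq:sleone}\\
\E\big[\Theta(B(z,s))^2\big]&\lesssim d(z)^{-3/4}s^{13/4},
\qquad s\le d(z)/8.\label{eq:sletwo}
\end{align}
As in \cite{LV}, $c_*=\hat c/\tilde c$.

\begin{lemma}\label{lem:sle}
There are $\beta\in(0,1)$ and $c>0$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item For $x\in\R$, $\Prob\{\bar\gamma\text{ meets }B(x,s)\}\lesssim(s/|x|)^3$.
\item $\Prob\{\bar\gamma\text{ meets }B(0,s)\text{ after leaving }B(0,R)\}
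\lesssim(s/R)^3$.
\item For $\xi<1$, with probability $1-O(\xi^c)$ we have
$|(f^W_t)'(iy)|\lesssim y^{-\beta}$ for all $t\le1$, $y\le\xi$.
\item $\Prob\{\inf_{t\ge s}\Im\bar\gamma(t)\le\lambda\}
\lesssim(\lambda/\sqrt s)^c$.
\item For $s<1$, with probability $1-O(s^c)$ we have
$|\bar\gamma(t)-\bar\gamma(t')|\lesssim s^c$ whenever $t,t'\le1$ and
$|t-t'|\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), (b), (c) see \cite{AK}, \cite[Theorem~1.1]{FL} and
\cite[Appendix~A]{JV}, respectively. In (d) we may take $s=1$. By time $1$ the
curve has reached the unit circle, so by (b) it avoids $B(0,\sqrt\lambda)$
afterwards with probability $1-O(\lambda^{3/2})$. Now sum (a) over disks of
radius $2\lambda$ covering the rest of the strip $\{\Im w\le\lambda\}$. For (e),
put $y=s^{1/8}$. On the event in (c),
$|\bar\gamma(t)-f^W_t(iy)|\lesssim y^{1-\beta}$. If $W$ oscillates by at most
$s^{1/3}$ on intervals of length $s$, the Loewner equation gives
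$|f_t^W(iy)-f^W_{t'}(iy)|\lesssim y^{-1}(s/y+s^{1/3})$.
\end{proof}

\subsection{Scales}

For any conformal map $f$ of $\Half$, put $\ell(w)=|f'(w)|\Im w$ and
$\ell_k=\ell(2^ki)$. We write $z\approx z'$ if the hyperbolic distance between
$z$ and $z'$ is bounded by a universal constant. The following facts are
classical; see \cite[Chapters~1 and~4]{Pom} and \cite[Chapter~3]{Lbook}.
\begin{itemize}
\item[(K)] \emph{Koebe.} We have $\ell(w)\asymp d(f(w))$. If $w,w'$ are at
hyperbolic distance $s$, then $\ell(w')$ and $|f(w')-f(w)|$ are at most
$e^{2s}\ell(w)$. In particular $L_p\asymp\sum_k\ell_k^p$ for $1\le p\le 2$.
\item[(B)] \emph{Beurling.} If $\phi:\Omega\to\Disk$ is conformal, $\phi(z)=0$,
and $E\subset\Omega$ is connected, then
$\diam\phi(E)\lesssim(\diam E/r_\Omega(z))^{1/2}$.
\item[(C)] \emph{Short crosscuts.} For $x\in\R$ and $s>0$, there is a crosscut
of $\Half$ in $\{s<|w-x|<2s\}$ that separates the two semicircles and whose
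image under $f$ has length $\lesssim\ell(x+is)$.
\item[(G)] \emph{Gehring--Hayman.} Among curves in the domain with given
endpoints, the hyperbolic geodesic has minimal Euclidean length up to a
universal factor.
\end{itemize}
Let $R_k=\{w\in\Half:2^k\le\max(|\Re w|,\Im w)<2^{k+1}\}$. A point $z\in D$ has
\emph{scale} $k$ if $F(z)\in R_k$. Let $k_-$ and $k_+$ be the smallest and
largest scales of vertices. Edges with both endpoints in $A$ stay at distance at
least $1/2$ from $\partial D$, so they have bounded hyperbolic length.

\begin{lemma}\label{lem:scales}
On both half-edges $S\gtrsim1$. On the first, $|F(z)|\asymp2^{k_-}|z-a|$, and on
the second, $|F(z)|\asymp2^{k_+}/|z-b|$. Moreover $\ell_k\gtrsim1$ for
$k\in[k_-,k_+]$, and $\ell_k\asymp2^{-\dist(k,[k_-,k_+])}$ for other $k$.
\end{lemma}

\begin{proof}
Brownian motion from a point of $[a,a_+]$ leaves $\Sq_{a_+}$ through either half
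of the side containing $a$ with probability at least $c$. Hence $S\gtrsim1$. By
reflection, $F$ extends to a univalent function on $B(a,1/2)$. Koebe's theorems
give $|F(z)|\asymp|F'(a)||z-a|$ on the half-edge, and $|F|\gtrsim|F'(a)|$ on
$D\setminus B(a,1/2)$. So $|F'(a)|\asymp2^{k_-}$. The same applies to $1/F$ at
$b$. Since $d(z)=|z-a|$ on $[a,a_+]$, this also determines $\ell_k$ for
$k\le k_-+O(1)$, and likewise for $k\ge k_+-O(1)$. For the remaining $k$, a
lattice path from $a$ to $b$ meets the crosscut from (C), with $x=0$ and
$s=2^k$, away from the half-edges. That crosscut therefore has length at least
$1/2$.
\end{proof}

Thus for $k$ within a bounded distance of $[k_-,k_+]$ we can fix a vertex
$v_k\approx f(2^ki)$. The lemma also shows that
$L_p\lesssim L_{p'}$ for $1\le p\le p'\le 5/4$, so the exponent $\alpha$ below
can always be decreased.

\subsection{Complete statement of main results}

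\begin{thm}\label{thm:main}
There is a universal $\alpha\in(0,1/4]$ such that the following holds for all
$(A,a,b)\in\mathcal A$. We have $\E[T]\asymp\E[\Theta_\infty]\asymp L_{5/4}$,
and there is a coupling of $\eta$ and $\gamma$ in which
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\ge0}|T_t-c_*\Theta_t|
+\sup_{t\ge0}|\eta(T_t)-\gamma(t)|^{5/4}\Big]\lesssim L_{5/4-\alpha}.
\end{equation}
\end{thm}

Now let $(A_N,a_N,b_N)\in\mathcal A$ be a sequence. Write
$(\check D_N,\check a_N,\check b_N)$ for $(D_{A_N},a_N,b_N)$ scaled by $N^{-1}$,
and $\check\eta_N(t)=N^{-1}\eta(c_*N^{5/4}t)$ for the scaled LERW. Let
$f_N:\Half\to\check D_N$ be conformal with $f_N(0)=\check a_N$ and
$f_N(\infty)=\check b_N$. In the next two theorems, and in
Section~\ref{sec:metric}, $f$ is a conformal map of $\Half$ onto a limit domain
$D$ with marked prime ends $a=f(0)$ and $b=f(\infty)$. We let $\check\gamma$ be
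SLE$_2$ in $(D,a,b)$ in the natural parametrization.

\begin{thm}\label{thm:criterion}
Suppose $f_N\to f$ locally uniformly. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\check\gamma$ has finite duration and is continuous at its endpoints, and
$\check\eta_N\to\check\gamma$ in law with respect to $\rho$.
\item $f_N(iy)\to f(iy)$ uniformly in $y\in(0,\infty)$, and
$L_{5/4}(\check D_N,\check a_N,\check b_N)\to L_{5/4}(D,a,b)<\infty$.
\end{enumerate}
\end{thm}

For the last result, let $D$ be bounded and let $A_N$ be the component of
$\{z\in\Z^2:\Sq_z\subset ND\}$ that contains a lattice point nearest to $Nf(i)$.
Follow $\Gamma$ from $f(i)$ towards $a$ and towards $b$, and let $p_N$ and $q_N$
be the first points reached on $\partial\check D_N$.

\begin{thm}\label{thm:fixed}
Let $\theta\in(0,1]$ and $C_0<\infty$. Suppose that
$\ell_k\le C_02^{-\theta|k|}$ for all $k$. Suppose also that
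$\check a_N,\check b_N$ can be joined to $p_N,q_N$, respectively, by curves in
$\check D_N$ of length at most $C_0N^{-\theta}$. Then there are couplings with
$\E[\rho(\check\eta_N,\check\gamma)]=O(N^{-\alpha'})$, where $\alpha'>0$ depends
only on $\theta$.
\end{thm}

\begin{rem}
The condition on $\ell_k$ involves only the two endpoints. It holds for all
$a,b$ if a Riemann map $\Phi:\Disk\to D$ is H\"older continuous. For any bounded
$D$ it holds with $\theta=1/4$ for almost every pair $a,b$ with respect to
harmonic measure, because $\int_0^{2\pi}|\Phi'(se^{it})|^2dt=O(1/(1-s))$. In an
analytic domain the edges nearest to $Na$ and $Nb$ are admissible, so the rate
in \cite{LV} improves to a universal power of $N$.

In a fixed domain no rate faster than $N^{-1}$ is possible. Consider the disks
of radius $1/(4N)$ about the centers of the faces of $N^{-1}\Z^2$ in a fixed
interior ball. By \eqref{eq:sleone}, \eqref{eq:sletwo} and the second moment
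method, $\check\gamma$ meets one of them with probability bounded below. It is
then at distance at least $1/(4N)$ from every lattice path.
\end{rem}

\section{Deterministic estimates and coupling}\label{sec:coupling}

This section and the next use the estimates stated in
Section~\ref{sec:statements}, whose proofs do not depend on them. In these two
sections $N$ denotes a local width of the domain. We always assume that it
exceeds a large universal constant.

\subsection{Loewner estimates}

Recall \cite[Chapters~3 and~4]{Lbook} that at time $t$ the curve driven by $U$
has height at most $\sqrt{2t}$. Its radius is at least $\sqrt t$ and is
comparable to $\sqrt t+\sup_{[0,t]}|U|$. The Loewner equation gives
\begin{equation}\label{eq:deriv}
\int_0^t|Z_s(w)|^{-2}\,ds=\log\frac{\Im w}{\Im Z_t(w)},\qquad
|g_t'(w)|\le\frac{\Im w}{\Im Z_t(w)}.
\end{equation}
If $t\le2y^2$, then $f_t^U(iy)=U_t+O(y)$ has imaginary part at least $y$, and
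$|(f_t^U)'(iy)|\asymp1$. So by (K),
\begin{equation}\label{eq:width}
y\,|(f\circ f^U_t)'(iy)|\gtrsim\ell(iy)\,(1+|U_t|/y)^{-4}.
\end{equation}
The following comparison is standard; compare \cite[Section~2]{LVb}.

\begin{lemma}\label{lem:gronwall}
Suppose $|U-W|\le\ee$ on $[0,t]$.
\begin{enumerate}[\rm(a)]
\item If $t\le1$ and $\Im w\le1$, then $|f^U_t(w)-f^W_t(w)|\lesssim\ee/\Im w$.
\item If $\Im w\le5$, $\Im Z^W_t(w)\ge\lambda$ and $\ee\le\lambda^4\le c$, then
\[
|Z^U_t(w)-Z^W_t(w)|\lesssim\ee/\lambda,\qquad
\big|\log|(g^U_t)'(w)/(g^W_t)'(w)|\big|\lesssim\ee/\lambda^3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $\Delta$ of the two flows satisfies
$|\dot\Delta|\le(|\Delta|+\ee)/|Z^UZ^W|$. In (b), as long as
$\Im Z^U\ge\lambda/2$, Cauchy--Schwarz and \eqref{eq:deriv} give
$\int|Z^UZ^W|^{-1}\le\log(10/\lambda)$. Gronwall's inequality gives the first
bound, which in turn keeps $\Im Z^U$ above $\lambda/2$. The second bound follows
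from $\log g_t'=-\int_0^t Z_s^{-2}ds$. The same argument for the reverse flow
gives (a).
\end{proof}

We also need \eqref{eq:one} in terms of the domain slit by the curve, rather
than the domain with squares removed.

\begin{lemma}\label{lem:slit}
For every $t$ and every vertex $z\notin\eta[0,T_t]$,
\[
\Prob\{z\in\eta\mid\F_t\}
=\hat c\,r^U_t(z)^{-3/4}\big[S^U_t(z)^3+O(r^U_t(z)^{-u})\big].
\]
\end{lemma}

\begin{proof}
We may assume that $r=r_t^U(z)$ is large. Let $j=\lceil T_t\rceil$ and
$\Omega=D\setminus\eta[0,T_t]$. Let $\Omega'$ be the component of
$D\setminus\bigcup_{i\le j}\Sq_{\eta_i}$ containing $z$. Map $\Omega$ onto
$\Disk$ by $\phi$ with $\phi(z)=0$. The tip and $b$ divide $\partial\Disk$ into
a left and a right closed arc.

A point of $\partial\Omega'$ lying to the left of the crosscut $\eta$ is on the
left boundary of $\Omega$, or can be joined to it or to the tip by a curve in
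$\Omega$ of diameter at most $2$. By (B), its image is within $\ee=Cr^{-1/2}$ of
the left arc. The same holds on the right. In particular
$\phi(\Omega')\supset(1-\ee)\Disk$, so $r_{\Omega'}(z)=r(1+O(\ee))$.

Run a Brownian motion from $0$. With probability $1-O(\ee^{1/2})$, its exit
points from $\phi(\Omega')$ and from $\Disk$ are within $\ee^{1/2}$ of each
other, and the latter is not within $2\ee^{1/2}$ of an endpoint of the arcs.
Then both exits are on the same side. So the harmonic measures of the left side
in $\Omega$ and in $\Omega'$ differ by $O(r^{-1/4})$. If $\Omega'=D_{A_j}$, the
lemma follows from \eqref{eq:one}. Otherwise the probability is zero, and
$\Omega'$ lies entirely on one side of $\eta$, so that $S^U_t(z)=O(r^{-1/4})$.
\end{proof}

\subsection{Coupling}

\begin{lemma}\label{lem:driving}
There is $\alpha_0>0$ such that the following holds. Let $s\ge0$, $y>0$ and
$N=y|(f\circ f^U_s)'(iy)|$. Conditionally on $\F_s$, one can couple $\eta$ with
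a Brownian motion $B$ so that
\[
\Prob\Big\{\sup_{t\le y^2}|U_{s+t}-U_s-B_t|>yN^{-\alpha_0}\,\Big|\,\F_s\Big\}
\lesssim N^{-\alpha_0}.
\]
\end{lemma}

\begin{proof}
Scale so that $y=1$, and put $h=N^{-u/6}$. Call $t$ a \emph{lattice time} if
$T_t$ is an integer. Let $\sigma_0$ be the first lattice time $\geq s$. Let
$\sigma_{n+1}$ be the first lattice time $t>\sigma_n$ with $t-\sigma_n\ge h^2$
or $|U_t-U_{\sigma_n}|\ge h$. Stop at the first index $\nu$ with
$\sigma_\nu\ge s+1$ or $|U_{\sigma_\nu}-U_s|\ge N^{1/8}$.

Up to time $\sigma_\nu$, the estimate \eqref{eq:width} gives
$|(f\circ f_t^U)'(i)|\gtrsim N^{1/2}$. By (B), one lattice step then adds
capacity $O(N^{-1/2})$ and moves $U$ by $O(N^{-1/4})$. Write $\Delta t$ and
$\Delta U$ for the increments over $[\sigma_n,\sigma_{n+1}]$, where $n<\nu$. We
have $\Delta t\le2h^2$, and $U$ moves by at most $2h$ during this interval.

Let $z$ be a vertex for which $Z=Z_{\sigma_n}(F(z))$ is within $O(N^{-1/2})$ of
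$i$ or of $1+i$. As a function of $t$, the quantity
$M_t=r^U_t(z)^{-3/4}S^U_t(z)^3$ is a constant multiple of
$|g_t'|^{3/4}(\Im Z_t)^{9/4}|Z_t|^{-3}$. The Loewner equation and Taylor's
formula give
\[
\frac{\Delta M}{M_{\sigma_n}}=3\Re\frac1Z\,\Delta U
+\frac34\Big(5\Re\frac1{Z^2}+\frac3{|Z|^2}\Big)
\big((\Delta U)^2-\Delta t\big)+O(h^3).
\]
Since $\Prob\{z\in\eta\mid\F_t\}$ is a martingale, Lemma~\ref{lem:slit} shows
that the left side has conditional mean $O(N^{-u/2})=O(h^3)$. The two
coefficients are $(0,-3/2)$ at $Z=i$ and $(3/2,9/8)$ at $Z=1+i$. Hence
\[
\E[\Delta U\mid\F_{\sigma_n}]=O(h^3),\qquad
\E[(\Delta U)^2-\Delta t\mid\F_{\sigma_n}]=O(h^3).
\]
As $\Delta t+(\Delta U)^2\ge h^2$, it follows that
$\E[\Delta t\mid\F_{\sigma_n}]\gtrsim h^2$, and so $\E[\nu]\lesssim h^{-2}$.

Let $m_n$ be the martingale obtained by centering the increments $\Delta U$. By
Skorokhod embedding, $m_n=B_{\theta_n}$ for a Brownian motion $B$ and stopping
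times $\theta_n$. Their increments satisfy, conditionally on the past,
$\E[\Delta\theta]=\E[(\Delta m)^2]=\E[\Delta t]+O(h^3)$ and
$\E[(\Delta\theta)^2]\lesssim h^4$. Doob's inequality yields
\[
\E\Big[\max_{n\le\nu}\big(|\theta_n-(\sigma_n-s)|
+|m_n-(U_{\sigma_n}-U_s)|\big)\Big]
\lesssim h+(h^4\E[\nu])^{1/2}+h^3\E[\nu]\lesssim h.
\]
Outside an event of probability $O(h^{1/2})$, three things hold: this maximum is
at most $h^{1/2}$; $|B|\le N^{1/8}/2$ on $[0,3]$; and $B$ oscillates by at most
$h^{1/5}$ on subintervals of $[0,3]$ of length $2h^{1/2}$. Then
$\sigma_\nu\ge s+1$, and the supremum in the lemma is $O(h^{1/5})$.
\end{proof}

\begin{prop}\label{prop:coupling}
There is $\alpha_1\in(0,u/2]$ such that for every $(A,a,b)$ there are a coupling
of $\eta$ and $W$ and a deterministic set of times $\mathcal T\ni0$ with the
following properties. Let $\G_t$ be generated by $\F_t$ and $W|_{[0,t]}$.
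\begin{enumerate}[\rm(i)]
\item For $t\in\mathcal T$, the law of $\eta$ given $\G_t$ is its law given
$\F_t$, and $W_{t+\cdot}-W_t$ is independent of $\G_t$.
\item Let $N=\ell_k$. If $s\ge4^kN^{-\alpha_1}$ is a power of $2$, then all
multiples of $s$ in $[0,4^kN^{\alpha_1}]$ belong to $\mathcal T$.
\item Let $N=\ell_k$. With probability $1-O(N^{-\alpha_1})$,
\[
|U_t-W_t|+|\bar\eta(t)-\bar\gamma(t)|\le2^kN^{-\alpha_1}
\qquad\text{for all }t\le4^kN^{\alpha_1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.} Choose $k_0$ with $\ell_k\le1$ for all $k\le k_0$, and run
the two processes independently until time $4^{k_0}$. For $k\ge k_0$, let $m_k$
be the largest power of $2$ not exceeding $\max(1,\ell_k^{\alpha_0/4})$. Divide
$[4^k,4^{k+1}]$ into blocks of length $4^k/m_k$. Let $\mathcal T$ consist of $0$
and the endpoints of the blocks. For each block $[s,s']$ in turn, sample $\eta$
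up to $\lceil T_{s'}\rceil$ and the increments of $W$ on $[s,s']$ from the
coupling of Lemma~\ref{lem:driving} with $y=2^{k+1}$. (If the lemma's $N$ is
small, sample them independently.) This gives (i). Since
$\ell_j\ge4^{-|j-k|}\ell_k$, (ii) holds for small $\alpha_1$.

\emph{Driving functions.} By Proposition~\ref{prop:apriori}(c), we have
$|U|\le2^k\ell_k^{1/8}$ on $[0,4^{k+1}]$ with probability $1-O(\ell_k^{-c})$.
By \eqref{eq:width}, the lemma is then applied with $N\gtrsim\ell_k^{1/2}$ in
each of the $3m_k$ blocks. So with probability $1-O(\ell_k^{-c})$, the function
$U-W$ oscillates by $O(2^k\ell_k^{-\alpha_0/4})$ on $[4^k,4^{k+1}]$.

Now fix $k$, put $N=\ell_k$, and choose $k'$ with $2^{k'}\asymp2^kN^{-1/4}$. For
$k'\le j\le k$ we have $\ell_j\gtrsim N^{1/2}$, so the last bound can be summed
over these $j$. Before time $4^{k'}$, both $|U|$ and $|W|$ are at most
$2^kN^{-1/8}$ with probability $1-O(N^{-c})$, again using
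Proposition~\ref{prop:apriori}(c). Hence for some universal $c_1\in(0,1)$, with
probability $1-O(N^{-c_1})$,
\begin{equation}\label{eq:UW}
\sup_{t\le4^k}|U_t-W_t|\le2^k\ee,\qquad\ee=N^{-c_1}.
\end{equation}

\emph{Curves.} Scale so that $k=0$. Put $\xi=\ee^{1/4}$, $s=\xi^{1-\beta}$ and
$R=s^{1/10}$. With probability $1-O(N^{-c})$ the following all hold:
\eqref{eq:UW}; the event in Lemma~\ref{lem:sle}(c); $|W|\le R^{1/3}$ on $[0,R]$;
and $\Im\bar\gamma\ge20R$, $|\bar\gamma|\le1/R$ on $[R,1]$. Assume that they do.
For $t\le R$, both curves are within $O(R^{1/3})$ of the origin.

Let $t\in[R,1]$ and $w_t=f^U_t(i\xi)$. Lemma~\ref{lem:gronwall}(a) and Cauchy's
estimate give
\[
|w_t-\bar\gamma(t)|\lesssim s,\qquad \xi\,|(f^U_t)'(i\xi)|\lesssim s.
\]
By (C) applied to $f_t^U$, there is a crosscut $\chi\subset B(w_t,Cs)$ of
$\Half\setminus\bar\eta[0,t]$ that separates the tip from $\infty$. Since
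$\Im w_t\geq10R$, its endpoints are points $\bar\eta(t_1),\bar\eta(t_2)$ with
$t_1\le t_2\le t$. The closed curve $\chi\cup\bar\eta[t_1,t_2]$ surrounds the
region cut off by $\chi$, and the tip is on the boundary of that region.

Suppose that $|\bar\eta(t)-w_t|>R$. Then $\bar\eta[t_1,t_2]$ must leave
$B(w_t,R)$. Also, $\bar\eta$ must meet $\chi$ after time $t$. So $\bar\eta$
visits $B(w_t,Cs)$ three times and leaves $B(w_t,R)$ between consecutive visits.
The possible positions of $w_t$ are covered by $O(R^{-1}s^{-2})$ disks of radius
$s$. On them $s|f'|\gtrsim sR^6N\ge1$ by (K). By Proposition~\ref{prop:six} and
Koebe's theorem, each disk sees such a triple visit with probability
$O((s/R)^{11/4})$. The total is $O(s^{3/4}R^{-15/4})=O(s^{3/8})$.

Thus \eqref{eq:UW} also holds for $\bar\eta-\bar\gamma$, with a smaller $c_1$.
Applying both bounds at a scale $j$ with $4^{j-1}<4^kN^{\alpha_1}\le 4^j$, for
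small $\alpha_1$, gives (iii).
\end{proof}

\section{Core argument}\label{sec:core}

\subsection{Setup}

We use the coupling of Proposition~\ref{prop:coupling} and first compare the
clocks at one scale, which we may take to be $k=0$.
\begin{itemize}
\item Let $N=\ell_0$ and $N^{-1/100}\le\delta\le1/2$. We write $x\preceq y$ for
$x\le C\delta^{-C}y$. An event is \emph{rare} if its probability is
$O(N^{-c})$.
\item Let $V$ be the set of vertices of scale $0$ with $S>\delta$, and let
$\tilde V$ be the union of their squares. By (K), both $d$ and $1/|F'|$ lie
between $c\delta^2N$ and $C\delta^{-3}N$ on $\tilde V$.
\item Let
\[
\mu_t=N^{-5/4}\#\{j\le\lceil T_t\rceil:\eta_j\in V\},\quad
\nu_t=c_*N^{-5/4}\Theta(\tilde V\cap\gamma[0,t]),\quad
\Xi=\mu_\infty+\nu_\infty.
\]
\end{itemize}

\begin{prop}\label{prop:core}
There is a universal $\alpha_2>0$ such that
$\E[\sup_t|\mu_t-\nu_t|]\preceq N^{-\alpha_2}$.
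\end{prop}

\subsection{Maximal estimate}

\begin{lemma}\label{lem:max}
We have $\E[\Xi^2]\preceq1$. For each fixed $\sigma>0$, the event that either
curve meets $\tilde V$ after time $N^\sigma$ is rare, and
\[
\E\Big[\sup_t\big((\mu+\nu)_{t+N^{-\sigma}}-(\mu+\nu)_t\big)\Big]\preceq N^{-c}.
\]
Here the constants may depend on $\sigma$.
\end{lemma}

\begin{proof}
For $N^{-1/2}\le\theta\le1$, let $\Xi(\theta)$ be the largest contribution to
$\Xi$ from a set of the form $f(B(w,\theta))$. Cover $F(\tilde V)$ by
$\preceq\theta^{-2}$ disks of radius $c\delta\theta$. By \eqref{eq:one},
\eqref{eq:two} and \eqref{eq:sletwo}, the contribution of each has second moment
$\preceq\theta^{13/4}$. A disk of radius $\theta$ meets $\preceq1$ of them.
Hence $\E[\Xi(\theta)^2]\preceq\theta^{5/4}$, and $\theta=1$ gives the first
claim. In particular, by Cauchy--Schwarz,
\begin{equation}\label{eq:rare}
\E[\Xi\,;E]\preceq N^{-c}\qquad\text{for every rare event }E.
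\end{equation}

The second claim follows from Proposition~\ref{prop:apriori}(c). For the third,
take $\sigma'\in(0,\alpha_1)$ much smaller than $\sigma$. We use
Lemma~\ref{lem:sle}(e), scaling, and Proposition~\ref{prop:coupling}(iii).
Outside a rare event, the pieces of $\bar\gamma$ and $\bar\eta$ of duration
$N^{-\sigma}$ that start before time $N^{\sigma'}$ have diameter at most
$N^{-c}$, and neither curve meets $\tilde V$ after that time. The supremum is
then at most $2\,\Xi(2N^{-c})$. On the rare event we use \eqref{eq:rare}.
\end{proof}

\subsection{Expected remaining times}

Let $\Psi_t=\E[(\mu-\nu)_\infty-(\mu-\nu)_t\mid\G_t]$.

\begin{lemma}\label{lem:potential}
There is $\sigma_1\in(0,\alpha_1]$ such that $\E|\Psi_t|\preceq N^{-\sigma_1}$
for all $t\in\mathcal T$ with $t\le N^{\alpha_1}/2$.
\end{lemma}

\begin{proof}
Put $\ee=N^{-\alpha_1}$ and $\lambda=\ee^{1/10}$. The event that $|U-W|>\ee$
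somewhere on $[0,t]$ is rare and $\G_t$-measurable. By \eqref{eq:rare} we may
work on its complement. Call $z\in V$ \emph{visible} if
$\Im Z^W_t(F(z))\ge\lambda$, and \emph{hidden} otherwise. (We set $\Im Z^W_t=0$
on $\bar\gamma[0,t]$.) This classification is $\G_t$-measurable.

If $z$ is visible, then $r_t^W(z)\gtrsim\lambda^2\delta^2N$ by \eqref{eq:deriv}.
Lemma~\ref{lem:gronwall}(b) gives
\[
r^U_t(z)/r^W_t(z)=1+O(\ee\lambda^{-3}),\qquad
|S^U_t(z)-S^W_t(z)|\lesssim\ee\lambda^{-2}.
\]
The integrand in \eqref{eq:sleone} varies by $O(r^W_t(z)^{-7/4})$ over $\Sq_z$.
We now apply Proposition~\ref{prop:coupling}(i), Lemma~\ref{lem:slit} and
\eqref{eq:sleone}. They show that the contribution of $z$ and $\Sq_z$ to
$\Psi_t$ has absolute value
\[
\preceq N^{-5/4}(\lambda^2N)^{-3/4}\big(\ee\lambda^{-3}+(\lambda^2N)^{-u}\big)
\lesssim N^{-2}\ee^{1/2}.
\]
Since $|V|\preceq N^2$, the visible vertices contribute $\preceq\ee^{1/2}$.

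For the hidden vertices it suffices to bound the expected increase of $\mu+\nu$
in their squares after time $t$. The curve $Z^W_t(\bar\gamma(t+\cdot))$ is an
SLE$_2$. By Lemma~\ref{lem:sle}(d), outside a rare event,
\[
\Im Z^W_t(\bar\gamma(t'))\ge3\lambda\qquad\text{for all }t'\ge t+\lambda.
\]
By \eqref{eq:deriv}, the gradient of $\Im Z^W_t$ is at most $5/\lambda$ wherever
$\Im Z_t^W\ge\lambda$ and $\Im w\le5$. So $\bar\gamma[t+\lambda,\infty)$ is at
distance at least $c\lambda^2$ from $F(z)$ for every hidden $z$. This is much
larger than both $\ee$ and $\diam F(\Sq_z)$. By
Proposition~\ref{prop:coupling}(iii) and Lemma~\ref{lem:max}, outside a rare
event neither curve meets a hidden square after time $t+\lambda$. The increase
is then at most that of $\mu+\nu$ over $[t,t+\lambda]$. Lemma~\ref{lem:max} and
\eqref{eq:rare} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
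Choose a power of two $s\asymp N^{-\sigma_1/3}$ and an integer
$n\asymp N^{2\sigma_1/3}$. The times $0,s,\dots,ns$ belong to $\mathcal T$. By
Lemma~\ref{lem:max} and \eqref{eq:rare}, it is enough to bound $\mu-\nu$ at
these times. Let $\Delta_i$ be its increment over $[is,(i+1)s]$. Since
\[
\E[\Delta_i\mid\G_{is}]=\Psi_{is}-\E[\Psi_{(i+1)s}\mid\G_{is}],
\]
Lemma~\ref{lem:potential} gives
$\sum_{i<n}\E\big|\E[\Delta_i\mid\G_{is}]\big|\preceq N^{-\sigma_1/3}$.

It remains to bound the martingale with increments
$\Delta_i-\E[\Delta_i\mid\G_{is}]$. We have $\sum_i|\Delta_i|\le\Xi$. By
Lemma~\ref{lem:max}, $\Delta^*=\max_i|\Delta_i|$ satisfies
$\E[\Delta^*]\preceq\kappa^2$ with $\kappa=N^{-c}$. Split each $\Delta_i$
according to whether $|\Delta_i|\le\kappa$, and center the two parts separately.
The first martingale has second moment at most $\kappa\,\E[\Xi]$, so Doob's
inequality applies. The second has expected total variation at most
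$2\E[\Xi\,;\Delta^*>\kappa]\preceq\kappa^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Expected durations.} The upper bounds follow by summing
Proposition~\ref{prop:apriori}(a) with $\delta=1$. The lower bounds follow from
Proposition~\ref{prop:lower} with Lemma~\ref{lem:scales}, and from
\eqref{eq:sleone}.

\emph{Clocks.} Split $\lceil T_t\rceil-c_*\Theta_t$ according to the scale of
the points visited. We claim that the supremum over $t$ of the $k$th part has
expectation $O(\ell_k^{5/4-\alpha})$. For bounded $\ell_k$ this follows from
Proposition~\ref{prop:apriori}(a). Otherwise take $N=\ell_k$ and
$\delta=N^{-\beta'}$, where $\beta'>0$ is a small constant. By the same
proposition, the points with $S\le\delta$ contribute
$O(\delta^{\ee_0}N^{5/4})$. The set of points of scale $k$ with $S>\delta$
differs from $\tilde V$ in a set of area $\preceq N$, whose expected content is
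$\preceq N^{1/4}$. The rest contributes $\preceq N^{5/4-\alpha_2}$ by
Proposition~\ref{prop:core}. This proves the claim if $\beta'$ and $\alpha$ are
small. Summing over $k$ bounds the first term in \eqref{eq:main}.

\emph{Positions.} Let $Y_k=\sup|\eta(T_t)-\gamma(t)|$ over $t\in[4^k,4^{k+1}]$,
and let $N=\ell_k$. Let $E_k$ be the event that the bound in
Proposition~\ref{prop:coupling}(iii) holds and that $2^{-k}\bar\gamma$ stays in
$\{|w|\le N^{\alpha_1/100},\ \Im w\ge N^{-\alpha_1/100}\}$ during this interval.
For bounded $N$, let $E_k$ be empty. By Lemma~\ref{lem:sle}(d) and a Brownian
tail bound, $\Prob(E_k^c)\lesssim\ell_k^{-c}$. On $E_k$, (K) gives
$Y_k\lesssim\ell_k^{1-\alpha_1/2}$.

Off $E_k$ we use the variables $J_j$ and $X_j$ of
Proposition~\ref{prop:apriori}, each maximized over the two curves. Put
$X=X_k+X_{k+1}+3$. During $[4^k,4^{k+1}]$ both curves have scales within $X$ of
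$k$. Therefore $Y_k\lesssim\sum_jJ_j1\{|j-k|\le X\}$. By the inequalities of
Minkowski and H\"older, and since $\frac45-\frac{10}{13}=\frac2{65}$,
\[
\|Y_k1_{E_k^c}\|_{5/4}\lesssim\sum_j\ell_j\,
\min\big(2^{-c|j-k|},\ell_k^{-c}\big)^{2/65}
\lesssim\sum_j2^{-c'|j-k|}\ell_j^{1-\alpha'}
\]
for some small $c',\alpha'>0$. In the last step we used
$\ell_k\ge4^{-|j-k|}\ell_j$. Young's inequality for convolutions now gives
$\sum_k\E[Y_k^{5/4}]\lesssim\sum_j\ell_j^{5/4-\alpha}$ for small $\alpha$. This
bounds the second term in \eqref{eq:main}.\qed

\section{LERW estimates}\label{sec:lerw}

\subsection{Statements}\label{sec:statements}

Define
\[
J_k=\ell_k+\sup\{|f(w)-f(2^ki)|:w\in\bar\eta\cap R_k\},
\]
where an empty supremum is zero. Let $X_k$ be the least integer $m\ge0$ such
that $|\bar\eta|\le2^{k+m}$ on $[0,4^k]$ and $|\bar\eta|\ge2^{k-m}$ on
$[4^k,\infty)$.

\begin{prop}\label{prop:apriori}
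There is $\ee_0>0$ such that for all $(A,a,b)\in\mathcal A$, $k\in\Z$ and
$\delta\in(0,1]$:
\begin{enumerate}[\rm(a)]
\item the expected number of vertices of $\eta$ of scale $k$ with $S\le\delta$
is $O(\delta^{\ee_0}\ell_k^{5/4})$;
\item $\E[J_k^{13/10}]\lesssim\ell_k^{13/10}$;
\item $\Prob\{X_k>m\}\lesssim2^{-\ee_0m}$.
\end{enumerate}
The same bounds hold for SLE$_2$ and any conformal map $f$ of $\Half$, with
content in place of the number of vertices.
\end{prop}

\begin{prop}\label{prop:lower}
Let $\mathcal K$ be a set of integers in $[k_-,k_+]$. With probability at least
$c$, the walk $\eta$ has at least $c\sum_{k\in\mathcal K}\ell_k^{5/4}$ vertices
whose scales are within distance $C$ of $\mathcal K$.
\end{prop}

\begin{prop}\label{prop:six}
Let $z\in A$, $1\le s\le d(z)/4$ and $R\ge10s$. The probability that $\eta$ has
three vertices in $B(z,s)$, and leaves $B(z,R)$ between each of them and the
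next, is $O((s/d(z))^{3/4}(s/R)^2)$.
\end{prop}

\subsection{Random walk near a rough boundary}

The estimates of this subsection are of a familiar type; compare \cite{Ch}. We
prove them in the form that we need. Let $h$ be either
$h_a=G_A(\cdot,a_+)$ or $h_b=G_A(\cdot,b_+)$, and call $a_+$ or $b_+$ its pole.
Put
\[
q(z)=\frac{h_a(z)h_b(z)}{G_A(a_+,b_+)},\qquad B_z=A\cap B(z,d(z)/2).
\]
We use the following standard facts \cite[Chapter~6]{LL}. All walks are killed
on leaving $A$.
\begin{itemize}
\item \emph{Beurling estimate.} Let $s\geq1$ and $\dist(p,\partial D)\lesssim s$.
A walk from $B(p,s)$ leaves $B(p,R)$ with probability $O((s/R)^{1/2})$. A walk
from outside $B(p,R)$ reaches $B(p,s)$ with probability $O((s/R)^{1/2})$.
\item \emph{Harnack chains.} If $z,z'$ are vertices at hyperbolic distance $s$,
then $h(z')\lesssim e^{Cs}h(z)$.
\item $G_A(z',z)\gtrsim1$ for $z'\in B_z$, and $G_A(z',z)\lesssim1$ if
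$|z'-z|\ge d(z)/4$ or $d(z)\le4$.
\end{itemize}
Decomposing at the first visit to $B_z$, we get
\begin{equation}\label{eq:hit}
\Prob\{\text{walk from the pole hits }B_z\}\asymp h(z),\qquad
\Prob\{\omega\text{ hits }B_z\}\asymp q(z).
\end{equation}
In particular $q\lesssim1$.

\begin{lemma}\label{lem:double}
There is a universal $M$ such that the following holds. Let $x\in\R$, let $z$ be
a vertex with $|F(z)-x|<s$, and suppose that the pole of $h$ is not in
$f(B(x,Ms))$. Then there is a vertex $z'$ with $Ms\le|F(z')-x|\le CMs$ and
$h(z')\ge2h(z)$.
\end{lemma}

\begin{proof}
By optional stopping, it suffices to show that the walk from $z$ crosses
$Q=f(\Half\cap\{s<|w-x|<Ms\})$ with probability at most $1/2$. We use an
extremal length argument from \cite{KS}. The curves in $Q$ joining its two sides
on $\partial D$ form a family of extremal length $\pi/\log M$. Let $\Lambda$ be
the infimum of their lengths, and choose one of length at most $2\Lambda$, with
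an endpoint $p$. Every crossing of $Q$ meets every curve of the family. So if a
lattice crossing exists, then $\Lambda\ge1/2$.

Suppose that a crossing has diameter $K\Lambda$. Testing with the Euclidean
metric on its $\Lambda$-neighborhood gives $\pi/\log M\ge1/(\pi(K+1)^2)$. Thus
$K$ is large if $M$ is. A walk that crosses $Q$ therefore visits both
$B(p,4\Lambda)$ and the complement of $B(p,K\Lambda/3)$, with
$K\gtrsim\sqrt{\log M}$. In either order, this is unlikely by the Beurling
estimate.
\end{proof}

\begin{lemma}\label{lem:carleson}
There is $\ee_1>0$ such that for $k\in[k_-,k_+]$ and $z\in A$,
\begin{align}
h(z)&\lesssim S(z)^{\ee_1}h(v_k)&&\text{if $z$ has scale $k$},\label{eq:carl}\\
h_b(z)&\lesssim2^{-\ee_1m}h_b(v_k)&&\text{if $z$ has scale $k-m$, $m\ge0$}.
\label{eq:back}
\end{align}
\end{lemma}

\begin{proof}
We first show that $h(z)\lesssim h(v_k)$ at scale $k$, by the usual iteration
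for Carleson's estimate. Suppose that $z$ has scale within $1$ of $k$ and
$h(z)\ge\lambda h(v_k)$, with $\lambda$ large. Harnack chains give
$\Im F(z)\lesssim\lambda^{-c}2^k$. Apply Lemma~\ref{lem:double} with
$x=\Re F(z)$ and $s=2\Im F(z)$. The pole does not interfere, since $S\gtrsim1$
there. We get $z'$ with $h(z')\ge2\lambda h(v_k)$ and
$|F(z')-F(z)|\lesssim\lambda^{-c}2^k$. Start at scale $k$ and repeat. For large
$\lambda$ the displacements sum to less than $2^k/10$, so the procedure never
stops. This is impossible because $A$ is finite.

For \eqref{eq:carl}, apply Lemma~\ref{lem:double} with $x=\Re F(z)$ and
geometrically increasing radii, from $2\Im F(z)$ up to $c2^k$. This doubles $h$
at least $c\log(1/S(z))-C$ times and ends at a vertex of scale $k+O(1)$. For
\eqref{eq:back} do the same with $x=0$, noting that $|F(b_+)|\gtrsim2^k$.
\end{proof}

Since $q(v_k)\lesssim1$, \eqref{eq:carl} gives $q(z)\lesssim S(z)^{2\ee_1}$.
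Together with \eqref{eq:hit}, \eqref{eq:one} and \eqref{eq:ball}, this shows that
\begin{equation}\label{eq:whitney}
\Prob\{\eta\text{ hits }B_z\}\lesssim
\min\big(S(z)^3+d(z)^{-u},\,S(z)^{2\ee_1}\big).
\end{equation}

Let $\mathcal C\subset\Half$ be a semicircle of radius $s$ centered on $\R$.
Consider the endpoints of those edges within $A$ that meet $f(\mathcal C)$.
Select greedily a subset $\mathcal Z$ of them such that each is within $d(z)/4$
of some $z\in\mathcal Z$. We call $\mathcal Z$ the \emph{net} of $\mathcal C$.
Its points are hyperbolically separated and lie within bounded hyperbolic
distance of $f(\mathcal C)$. So for each $j\ge0$ there are $O(1)$ of them with
$\Im F(z)\asymp2^{-j}s$. For the net of $\{|w|=2^k\}$, \eqref{eq:hit} and
\eqref{eq:carl} give
\begin{equation}\label{eq:net}
\Prob\Big\{\text{walk from the pole hits }\bigcup_{z\in\mathcal Z}B_z\Big\}
\lesssim h(v_k).
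\end{equation}

\subsection{Whitney boxes: proof of Proposition~\ref{prop:apriori}}

Fix $k$. Let $\mathcal I$ be the set of dyadic intervals
$I\subset\pm[2^k,2^{k+1}]$ of length $|I|=2^{k-n(I)}$ with $n(I)\ge n_0$. With
$x_I$ the midpoint of $I$, put
\[
Q_I=I\times[|I|/2,|I|],\qquad H_I=\Half\cap B(x_I,2|I|),\qquad
\ell_I=\ell(x_I+i|I|).
\]
Multiples of $H_I$ are concentric half-disks. By Lemma~\ref{lem:scales} we can
choose a universal $n_0$ so that $f(2H_I)$ misses the half-edges. The boxes
$Q_I$ cover $R_k$, apart from a central part whose points $w$ satisfy
$w\approx2^ki$. Let $E_I$ be the event that $\bar\eta$ meets $H_I$.

Consider the $2^K$ descendants $I'$ of $I$ after $K$ generations. The sets
$f(Q_{I'})$ have disjoint interiors and area $\asymp\ell_{I'}^2$. By (K) they
lie in a disk of radius $C4^K\ell_I$. Hence
$\sum\ell_{I'}^2\lesssim2^{4K}\ell_I^2$, and H\"older's inequality gives
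\begin{equation}\label{eq:means}
\sum_{I'}\ell_{I'}^p\lesssim2^{(1+3p/2)K}\ell_I^p,\qquad 1\le p\le2.
\end{equation}
For $p\le13/10$, the exponent $1+3p/2$ is at most $3-1/20$.

\begin{lemma}\label{lem:tree}
Let $\ee_2=\min(\ee_1,1/40)$ and $p\in\{5/4,13/10\}$. Put
$m_I=2^{\ee_2n(I)}\ell_I^p\,\Prob(E_I)$. Then
$\sum_{I\in\mathcal I}m_I\lesssim\ell_k^p$.
\end{lemma}

\begin{proof}
On $E_I$, the curve $\eta$ meets the image of a short crosscut in
$2H_I\setminus H_I$, at a point with $d\ge1/2$. So $m_I>0$ forces
$\ell_I\gtrsim1$. By comparing areas, the sum has finitely many nonzero terms.
We will choose a large $K$ and then a large $\ell_*$. Call $I$ \emph{wide} if
$\ell_I\ge\ell_*$, and \emph{narrow} otherwise.

\emph{Wide intervals.} Let $I$ be wide and let $I'$ be a descendant after $K$
generations. We claim that
\begin{equation}\label{eq:wide}
\Prob(E_{I'})\le C2^{-3K}\Prob(E_I),
\end{equation}
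with $C$ independent of $K$. Let $\tau$ be the first integer such that
$\eta[0,\tau]$ meets $f(H_I)$, and condition on $\eta[0,\tau]$. Each square
$\Sq_{\eta_j}$ with $j\le\tau$ contains a point outside $f(H_I)$. By (B), a
square meeting $f(H_I)$ has image of diameter $O(|I|\ell_*^{-1/2})$. So these
squares miss $f(\frac34H_I)$. Consequently either $E_{I'}$ is impossible, or
$f(\frac34H_I)\subset D_{A_\tau}$.

In the second case, $E_{I'}$ requires the rest of the walk to come within
$d(z)/4$ of a point $z$ in the net of the semicircle bounding $H_{I'}$. Suppose
that $\Im F(z)\asymp2^{-j}|I|$, where $j\ge K$. For large $K$ we have
$F(z)\in\frac12H_I$ and $B(z,d(z)/2)\subset f(\frac34H_I)$. The base of
$\frac34H_I$ corresponds to a boundary arc of $D_{A_\tau}$ containing neither
marked point. Its harmonic measure from $z$ is $1-O(2^{-j})$. So in the domain
$D_{A_\tau}$ we have $S(z)\lesssim2^{-j}$. Also $d(z)\gtrsim4^{-j}\ell_*$ by
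(K). Applying \eqref{eq:whitney} in $A_\tau$, we see that the conditional
probability of $E_{I'}$ is at most
\[
C\sum_{j\ge K}\min\big(2^{-3j}+(4^{-j}\ell_*)^{-u},\,2^{-2\ee_1j}\big).
\]
By dominated convergence, this is $O(2^{-3K})$ once $\ell_*$ is large in terms
of $K$. This proves \eqref{eq:wide}. With \eqref{eq:means} it gives
$\sum_{I'}m_{I'}\le C2^{-K/40}m_I$. We fix $K$ so that this is at most $m_I/2$,
and then fix $\ell_*$. From now on constants may depend on $K$ and $\ell_*$.

\emph{Narrow intervals.} If $I$ is narrow and $E_I$ occurs, then the crossing of
the short crosscut provides a vertex $z\in\eta$ with
\[
|z-f(x_I+i|I|)|\lesssim1,\qquad d(z)\lesssim1,\qquad S(z)\lesssim2^{-n(I)},
\]
and with scale $k+O(1)$. By comparing areas, one vertex can serve only $O(1)$
narrow intervals. Let $V_*$ be the set of vertices of scale $k+O(1)$ with
$d\lesssim1$. We may assume that $V_*$ is nonempty, and then $\ell_k\gtrsim1$.
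By \eqref{eq:hit}, \eqref{eq:carl} and $q(v_k)\lesssim1$,
\[
\sum_{I\text{ narrow}}m_I\lesssim\sum_{z\in V_*}S(z)^{-\ee_1}q(z)
\lesssim\frac1{h_b(v_k)}\sum_{z\in V_*}h_b(z).
\]
The last sum is the expected number of visits to $V_*$ by a walk from $b_+$.
From any point of $V_*$, the walk is killed within $O(1)$ steps with probability
at least $c$. So the sum is at most a constant times the probability of hitting
$V_*$, and this probability is $O(h_b(v_k))$. Indeed, either $b_+\approx v_k$
and $h_b(v_k)\gtrsim1$, or the walk must first cross $f(\{|w|=2^{k+C}\})$ and
\eqref{eq:net} applies. Hence the narrow intervals contribute
$O(1)=O(\ell_k^p)$.

\emph{Conclusion.} The first $K$ generations contribute $O(\ell_k^p)$. Every
other interval has an ancestor $K$ generations earlier. The descendants of a
narrow ancestor $I$ in that generation contribute $O(m_I)$, because
$E_{I'}\subset E_I$. Therefore $\sum m_I\le C\ell_k^p+\frac12\sum m_I$.
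\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
(a) Let $z$ be a vertex in $f(Q_I)$, so that
$B(z,c\,d(z))\subset f(H_I)$. Stop $\eta$ at the midpoint of the edge leading to
its first vertex in this disk, and apply \eqref{eq:one} in the remaining domain.
This gives $\Prob\{z\in\eta\}\lesssim\ell_I^{-3/4}\Prob(E_I)$. There are
$O(\ell_I^2)$ such vertices, and they have $S\asymp2^{-n(I)}$. The central part
has $S\gtrsim1$ and contributes $O(\ell_k^{5/4})$ by \eqref{eq:one}. Now apply
Lemma~\ref{lem:tree} with $p=5/4$.

(b) If $w\in\bar\eta\cap Q_I$, then $E_{I'}$ occurs for all $I'\supset I$ in
$\mathcal I$, and $|f(w)-f(2^ki)|\lesssim\ell_k+\sum_{I'\supset I}\ell_{I'}$.
H\"older's inequality along this chain gives
$J_k^p\lesssim\ell_k^p+\sum_I2^{\ee_2n(I)}\ell_I^p1_{E_I}$. Take $p=13/10$.

(c) We may assume that $m$ is large. If $|\bar\eta|$ exceeds $2^{k+m}$ before
time $4^k$, then $\bar\eta$ crosses $\{|w|=2^{k+m}\}$ at height at most
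$2^{k+1}$. This cannot happen on a half-edge. Summing \eqref{eq:whitney} over
the points of the net with $S\lesssim2^{-m}$ gives the bound
$O(2^{-2\ee_1m})$.

If $|\bar\eta|<2^{k-m}$ at some time after $4^k$, then $\bar\eta$ meets
$\{|w|=2^k\}$ and later meets $B(0,2^{k-m})$. By Lemma~\ref{lem:scales}, neither
meeting is on a half-edge. So $\omega$ hits $\bigcup_{z\in\mathcal Z}B_z$, where
$\mathcal Z$ is the net of that semicircle, and later visits a vertex of scale
at most $k-m+O(1)$. By \eqref{eq:net} and \eqref{eq:back}, this has probability
\[
\lesssim\frac{h_a(v_k)\,2^{-\ee_1m}h_b(v_k)}{G_A(a_+,b_+)}\lesssim2^{-\ee_1m}.
\]

For SLE$_2$, Lemma~\ref{lem:sle}(a) gives $\Prob(E_I)\lesssim2^{-3n(I)}$, and
\eqref{eq:sleone} gives $\E[\Theta(f(Q_I))]\lesssim2^{-3n(I)}\ell_I^{5/4}$. So
(a) and (b) follow from \eqref{eq:means} in the same way. Part (c) follows from
Lemma~\ref{lem:sle}(a),(b).
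\end{proof}

\subsection{Lower bound and bottleneck events}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k\in[k_-,k_+]$, and let $E_k$ be the event that $\eta$ has at least
$c\ell_k^{5/4}$ vertices with scale within $C$ of $k$. If $\ell_k$ is bounded,
then $E_k$ always occurs, because each step changes the scale by $O(1)$. If
$\ell_k$ is large, consider the number of vertices of $\eta$ in
$B(v_k,d(v_k)/10)$. By \eqref{eq:one} and \eqref{eq:two}, it has mean
$\asymp\ell_k^{5/4}$ and second moment $O(\ell_k^{5/2})$. So $\Prob(E_k)\ge c$
in all cases. The variable $\sum_{k\in\mathcal K}\ell_k^{5/4}1_{E_k}$ thus has
mean at least $c$ times its largest possible value. It therefore exceeds $c/2$
times that value with probability at least $c/2$. Each vertex is counted for
$O(1)$ values of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
This is a variant of the bottleneck estimate in \cite[Section~6]{LV}. Let $\tau$
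be the first $j$ with $|\eta_{j+1}-z|<2s$. By \eqref{eq:one} and
\eqref{eq:ball}, such a $j$ exists with probability $O((s/d(z))^{3/4})$. Given
$\eta[0,\tau]$, the rest of $\eta$ is the loop-erasure of the excursion in
$A_\tau$. This excursion is the Doob transform of random walk by
$G_{A_\tau}(\cdot,b_+)$. It must make two round trips from $B(z,s)$ to the
complement of $B(z,R)$ and back.

The set $A_\tau$ contains all lattice points of $B(z,2s)$. By Harnack's
inequality, $G_{A_\tau}(\cdot,b_+)$ varies by a bounded factor on $B(z,s)$. So
each round trip is at most a constant times as likely as it is for simple random
walk killed outside $A_\tau$. The complement of $A_\tau$ comes within $3s$ of
$z$. Two applications of the Beurling estimate bound the latter probability by
$O(s/R)$.
\end{proof}

\section{Estimates about the metric}\label{sec:metric}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
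Apply Theorem~\ref{thm:main} in $N\check D$, and match the points of the two
curves that have the same capacity. Since $L_p(N\check D)=N^pL_p(\check D)$, the
expected errors in time and in space are $O(\ee)$ and $O(\ee^{4/5})$. If $a$ and
$b$ are joined by a curve of length at most $M$, then by (G) the geodesic has
length $O(M)$. So $r_{\check D}\lesssim M$ along it, and
$L_{5/4-\alpha}\lesssim M^{5/4-\alpha}$.
\end{proof}

It remains to compare SLE$_2$ in two nearby domains. For $K\geq1$ let
\[
\Omega_K=\Big\{w\in\bigcup_{|k|\le K}R_k:\Im w>2^{-K}|w|\Big\}.
\]

\begin{lemma}\label{lem:stable}
Let $f,\tilde f$ be conformal maps of $\Half$ such that $f(iy)$ and
$\tilde f(iy)$ have limits as $y\to0$ and as $y\to\infty$. Suppose that
$\sum_k(\ell_k^{5/4}+\tilde\ell_k^{5/4})\le\Lambda<\infty$. Put
\begin{gather*}
e_K=\sup_{\Omega_K}\Big(|f-\tilde f|+\big||f'|^{5/4}-|\tilde f'|^{5/4}\big|\Big),\\
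o_K=\sup_{|k|>K}|f(2^ki)-\tilde f(2^ki)|,\qquad
\tau_K=\sum_{|k|>K}(\ell_k^{5/4}+\tilde\ell_k^{5/4}).
\end{gather*}
Then $f\circ\bar\gamma$ and $\tilde f\circ\bar\gamma$ have finite natural
duration and are continuous at their endpoints. In the natural parametrization,
\[
\E[\rho(f\circ\bar\gamma,\tilde f\circ\bar\gamma)]
\le C_\Lambda\big(2^{CK}e_K+o_K+\tau_K^{4/5}+2^{-cK}\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:apriori}, the total content and $\sum_kJ_k^{5/4}$ have
finite mean. This gives the first assertion. Now match points of equal capacity.
The clocks differ by at most
$\int\big||f'|^{5/4}-|\tilde f'|^{5/4}\big|\,d\bar\Theta$. The part of this
integral over $\Omega_K$ has mean $O(2^{CK}e_K)$. The rest has mean
$O(\tau_K+2^{-\ee_0K}\Lambda)$ by Proposition~\ref{prop:apriori}(a).

At scales $|k|>K$, the positions differ by at most $o_K+J_k+\tilde J_k$, and
$\E[\sup_{|k|>K}(J_k+\tilde J_k)]\lesssim\tau_K^{4/5}$. At a scale $|k|\le K$
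they differ by at most $e_K$, unless $\bar\gamma$ meets $R_k\setminus\Omega_K$.
That event has probability $O(2^{-2K})$ by Lemma~\ref{lem:sle}(a), and on it the
difference is at most $e_K+J_k+\tilde J_k$. Apply H\"older's inequality and
Proposition~\ref{prop:apriori}(b), and sum over these $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $\ell_{N,k}$ for the widths defined by $f_N$. Since $f_N\to f$ locally
uniformly, (ii) is equivalent to the two conditions
\begin{gather}
\lim_{K\to\infty}\limsup_{N\to\infty}\sum_{|k|>K}\ell_{N,k}^{5/4}=0,
\label{eq:T1}\\
\lim_{K\to\infty}\limsup_{N\to\infty}
\Big(\diam f_N\big(i(0,2^{-K}]\big)+\diam f_N\big(i[2^K,\infty)\big)\Big)=0.
\label{eq:T2}
\end{gather}

Assume (ii). By Lemma~\ref{lem:scales},
$N^{-\alpha}\ell_{N,k}^{5/4-\alpha}\lesssim\ell_{N,k}^{5/4}$ for
$k\in[k_-,k_+]$, and the other values of $k$ contribute $O(N^{-5/4})$ to
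$\sum_kN^{-\alpha}\ell_{N,k}^{5/4-\alpha}$. Each individual term tends to zero.
So \eqref{eq:T1} implies that the quantity $\ee$ of Theorem~\ref{thm:rough}
tends to zero. Now apply Lemma~\ref{lem:stable} with $\tilde f=f_N$, letting
$N\to\infty$ and then $K\to\infty$. This gives (i).

Assume (i), and let $\check T_N$ be the duration of $\check\eta_N$. Put
$\Theta^K=\Theta(f(\Omega_K))$. Apply Proposition~\ref{prop:core} at the scales
$|k|\le K$, with $\delta=2^{-K}$. It shows that, in our couplings, the time
spent by $\check\eta_N$ in $f_N(\Omega_K)$ is $\Theta^K+o(1)$ in probability.

Suppose that \eqref{eq:T1} fails, so that its left side exceeds some
$\kappa>0$. By Proposition~\ref{prop:lower}, for each $K$ there is a subsequence
along which, with probability at least $c$, the walk spends time at least
$c\kappa$ outside $f_N(\Omega_K)$. Choose $M$ with
$\Prob\{\Theta_\infty>M\}\le c/2$. Along the subsequence,
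\[
\E[e^{-\check T_N}]\le\E[e^{-\Theta^K}]-\tfrac c2e^{-M}(1-e^{-c\kappa})+o(1).
\]
The left side tends to $\E[e^{-\Theta_\infty}]$, and
$\Theta^K\uparrow\Theta_\infty$ as $K\to\infty$. This is a contradiction, so
\eqref{eq:T1} holds.

Now consider the piece of $\check\eta_N$ before it first reaches scale $-K$. By
\eqref{eq:T1} and Proposition~\ref{prop:apriori}(a), its duration tends to zero
in probability as $N\to\infty$ and then $K\to\infty$. Since $\check\eta_N$
converges in law, so does its diameter. By (C), this piece passes within
$O(\ell_{N,k})$ of $f_N(2^ki)$ for every $k\le-K-2$, and these widths are
uniformly small by \eqref{eq:T1}. The same argument applies to the piece after
the last visit to scale $K$. This proves \eqref{eq:T2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
In this proof exponents depend only on $\theta$, and other constants may depend
on $D$, $f$ and $C_0$. The geodesic $\Gamma$ has finite length, so $\check a_N$
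and $\check b_N$ are joined in $\check D_N$ by a curve of bounded length. By
Theorem~\ref{thm:rough}, it suffices to compare SLE$_2$ in $\check D_N$ and in
$D$.

Let $\phi:D\to\Disk$ be conformal, taking $f(i),a,b$ to $0,-1,1$. Every point of
$\partial\check D_N$ is within $2/N$ of $\partial D$. By (B),
$\phi(\check D_N)\supset(1-\ee)\Disk$ with $\ee=CN^{-1/2}$. Let
$\psi:\Disk\to\phi(\check D_N)$ be conformal with $\psi(0)=0$ and $\psi'(0)>0$.
The Schwarz lemma gives $1-\ee\le|\psi(w)/w|\le1$. Therefore
$|\psi(w)-w|\lesssim\ee/(1-|w|)$.

The point $\phi^{-1}(-1+\ee^{1/4})$ lies on $\Gamma$, and is joined to
$\check a_N$ by a curve in $\check D_N$ of length $O(N^{-\theta/8})$. By (B),
$\psi^{-1}(\phi(\check a_N))=-1+O(N^{-\theta/16})$. The same holds at the other
endpoint. So we can normalize $f_N$ in such a way that $f^{-1}\circ f_N$ is
within $N^{-c}$ of the identity on the hyperbolic disk of radius $c\log N$ about
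$i$.

Take $\tilde f=f_N$ and $K=\lfloor c'\log N\rfloor$ in Lemma~\ref{lem:stable},
with $c'$ small. Then $2^{CK}e_K\lesssim N^{-c/2}$ by (K) and Cauchy's estimate.
Following $\Gamma$, we can join $f_N(2^{-K}i)$ to $\check a_N$, and $f_N(2^Ki)$
to $\check b_N$, by curves in $\check D_N$ of length $O(2^{-\theta K})$. By (G),
the two ends of the geodesic of $\check D_N$ have length $O(2^{-\theta K})$ as
well. Hence $o_K+\tau_K\lesssim2^{-\theta K}$ and $\Lambda\lesssim1$, and the
lemma gives the result.
\end{proof}

\appendix
\section{Summary of notation}
\begin{center}
\begin{tabular}{l|p{9.5cm}}
\textbf{Notation}&\textbf{Meaning}\\\hline
$f$, $F$, $S$&Map from $\Half$ to the domain, its inverse, and $\sin\arg F$.\\
$d$, $r$&Distance to the boundary and conformal radius.\\
$R_k$, $\ell_k$, $v_k$&The $k$th scale, the width there, and a vertex near the
geodesic.\\
$k_-$, $k_+$&Smallest and largest scales of vertices.\\
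$L_p$&$\int_\Gamma r^{p-1}|dz|\asymp\sum_k\ell_k^p$.\\
$\bar\eta$, $\bar\gamma$; $U$, $W$&The curves in $\Half$, timed by capacity;
their driving functions.\\
$T_t$, $\Theta_t$&Length of LERW and content of SLE$_2$ at capacity $t$.\\
$\mathcal T$, $\G_t$&Markov times and filtration of the coupling.\\
$J_k$, $X_k$&Distance from the geodesic at scale $k$; discrepancy between
capacity and scale.
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small
\bibitem{AK} T. Alberts, M. Kozdron, Intersection probabilities for a chordal
SLE path and a semicircle, \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{BJK} C. Bene\v s, F. Johansson Viklund, M. Kozdron, On the rate of
convergence of loop-erased random walk to SLE$_2$, \emph{Comm. Math. Phys.} 318
(2013).
\bibitem{BLV} C. Bene\v s, G. Lawler, F. Viklund, Scaling limit of the
loop-erased random walk Green's function, \emph{Probab. Theory Related Fields}
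166 (2016).
\bibitem{BR} I. Binder, L. Richards, Power rate of convergence of discrete
curves: framework and applications, arXiv:2407.10243.
\bibitem{Ch} D. Chelkak, Robust discrete complex analysis: a toolbox,
\emph{Ann. Probab.} 44 (2016).
\bibitem{FL} L. Field, G. Lawler, Escape probability and transience for SLE,
\emph{Electron. J. Probab.} 20 (2015).
\bibitem{GL} Y. Gao, X. Li, R. Liu, X. Liu, D. Shiraishi, Convergence in natural
parametrization of random walk frontier, arXiv:2504.13743.
\bibitem{HLS} N. Holden, X. Li, X. Sun, Natural parametrization of percolation
interface and pivotal points, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
58 (2022).
\bibitem{JV} F. Johansson Viklund, Convergence rates for loop-erased random walk
and other Loewner curves, \emph{Ann. Probab.} 43 (2015).
\bibitem{Kar} A. Karrila, Limits of conformal images and conformal images of
limits for planar random curves, arXiv:1810.05608.
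\bibitem{KS} A. Kemppainen, S. Smirnov, Random curves, scaling limits and
Loewner evolutions, \emph{Ann. Probab.} 45 (2017).
\bibitem{Lbook} G. Lawler, \emph{Conformally Invariant Processes in the Plane},
Amer. Math. Soc., 2005.
\bibitem{LL} G. Lawler, V. Limic, \emph{Random Walk: A Modern Introduction},
Cambridge Univ. Press, 2010.
\bibitem{LR} G. Lawler, M. Rezaei, Minkowski content and natural
parameterization for the Schramm--Loewner evolution, \emph{Ann. Probab.} 43
(2015).
\bibitem{LR2} G. Lawler, M. Rezaei, Up-to-constants bounds on the two-point
Green's function for SLE curves, \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{LSW} G. Lawler, O. Schramm, W. Werner, Conformal invariance of planar
loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32
(2004).
\bibitem{LSh} G. Lawler, S. Sheffield, A natural parametrization for the
Schramm--Loewner evolution, \emph{Ann. Probab.} 39 (2011).
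\bibitem{LV} G. Lawler, F. Viklund, Convergence of loop-erased random walk in
the natural parameterization, \emph{Duke Math. J.} 170 (2021), 2289--2370. The
rate and the numbering quoted here are those of arXiv:1603.05203.
\bibitem{LVb} G. Lawler, F. Viklund, The Loewner difference equation and
convergence of loop-erased random walk, arXiv:1611.01406.
\bibitem{LVc} G. Lawler, F. Viklund, Convergence of radial loop-erased random
walk in the natural parametrization, arXiv:1703.03729.
\bibitem{LiS} X. Li, D. Shiraishi, Convergence of three-dimensional loop-erased
random walk in the natural parametrization, \emph{Probab. Theory Related Fields}
(2025), 421--521.
\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.
\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and uniform
spanning trees, \emph{Israel J. Math.} 118 (2000).
\bibitem{Zh} D. Zhan, The scaling limits of planar LERW in finitely connected
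domains, \emph{Ann. Probab.} 36 (2008).
\end{thebibliography}

\end{document}
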